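\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title[Toppleable Permutations and a Greedy Rule]
{Toppleable Permutations, Excedances and a Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation is toppleable if labeled chip-firing sorts it after one extra chip, of any label, is added in the middle. Ayyer, Hathcock and Tetali proved that there are as many toppleable permutations on $n$ letters as permutations with excedance set $\{1,\dots,\floor{(n-1)/2}\}$. We give a short, self-contained proof. It rests on a greedy rule which reads off the final configuration from the initial one, and it works for every position of the extra chip. We also include the correspondence with acyclic orientations with unique sink (AUSOs) of complete bipartite graphs.
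\end{abstract}

\maketitle

\section{Introduction}

Chip-firing, or the abelian sandpile model, goes back to Dhar~\cite{Dha90} and to Bj\"orner, Lov\'asz and Shor~\cite{BLS91}. Hopkins, McConville and Propp~\cite{HMP17} put labels on the chips and showed that an even number of chips stacked at the origin of $\mathbb{Z}$ always gets sorted. Klivans and Liscio~\cite{KL22} reproved this by exhibiting a grid structure in the last moves of the process.

Ayyer, Hathcock and Tetali~\cite{AHT22} started the same dynamics from a permutation with one extra chip in the middle. Their main theorem counts the permutations that get sorted whatever the label of that chip. The proof groups the moves into \emph{passes}, which spread out from the middle in both directions. A double induction bounds the position of every chip after every pass, and a separate coupling argument compares different labels of the extra chip. Ayyer and B\'enyi~\cite{AB21}, again working with passes, extended the theorem to every position of the extra chip and classified the possible outcomes.

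In this note we replace passes by \emph{sweeps}, which run in one direction only. A sweep extracts the smallest chip from a set of chips known in advance, so we never need to know how the other chips are arranged. Leftward sweeps thus give a formula for the left part of the final configuration. Since the order of the moves is irrelevant, the mirror image of this formula gives the right part. The theorem follows by comparing inequalities, with no position estimates, no coupling and no parity cases.

The theorems themselves are due to \cite{AHT22,AB21}. Our contribution is the greedy rule, Lemma~\ref{lem:greedy}, which to our knowledge has not been stated before, and the shorter proof that it gives. Its first instance, that chip $1$ is carried to the left end if it starts far enough to the left, is in \cite[Lemma~3.3]{AHT22}. A sweep is essentially a round of bubble sort \cite[Section~5.2.2]{Knu98}. Other borrowed ideas are credited where they occur, and no outside result is needed in the proofs.

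Section~\ref{sec:topp} sets up the model and states the theorems. Section~\ref{sec:exc} proves the main one, and Section~\ref{sec:auso} treats acyclic orientations.

\section{Toppling on permutations}
\label{sec:topp}

Write $[n]=\{1,\dots,n\}$. Throughout, $p$ and $q$ are positive integers with
\[
p+q=n+1.
\]
As in \cite{AB21}, the sites are numbered $0,1,\dots,n+1$. An \emph{initial configuration} consists of chips labeled $1,\dots,n+1$, with two chips on site $p$ and one on each other site of $[n]$. We denote by $s(k)\in[n]$ the site on which chip $k$ starts. A \emph{toppling} of site $i$ takes two chips from $i$ and sends the smaller to $i-1$ and the larger to $i+1$. Topplings are performed, in any order, until no two chips share a site.

The next fact is contained in \cite[Proposition~2.1]{AHT22}. We prove it with two standard devices: viewing chip-firing as the reversal of sinks in an oriented graph, and Newman's diamond argument~\cite{New42}.

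\begin{prop}
\label{prop:determ}
From any initial configuration the process stops, and the final configuration does not depend on the choices made.
\end{prop}

\begin{proof}
Draw an arrow on each edge of the path $0,1,\dots,n+1$, pointing towards $p$. The number of chips on each site equals the number of arrows entering it. We maintain this equality by replacing $\rightarrow i\leftarrow$ with $\leftarrow i\rightarrow$ whenever $i$ topples. Each toppling moves a left arrow one step to the left, so the number of topplings is bounded. Moreover, a site that can topple has exactly two chips, and no two such sites are adjacent. So a toppling is determined by its site, and any two available topplings commute.

Now induct on the largest number of topplings that can still be made. If sites $i\neq j$ can both topple, then each of these two moves leads to a unique final configuration, by induction. The two agree, since either move can be followed by the other with the same result.
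\end{proof}

Given $\pi\in S_n$ and $r\in[n+1]$, form the initial configuration $\pi^{(r)}$ as follows. Put $\pi_i$ on site $i$ for each $i$, add $1$ to every label that is at least $r$, and put an extra chip $r$ on site $p$.

\begin{defn}
The permutation $\pi$ is \emph{$r$-toppleable} if the final configuration of $\pi^{(r)}$ is \emph{sorted}, that is, reads $1,2,\dots,n+1$ from left to right. It is \emph{toppleable} if this holds for every $r\in[n+1]$.
\end{defn}

Up to a translation of the sites, the model of \cite{AHT22} is the case
\[
p=\ceil{n/2},\qquad q=\floor{n/2}+1.
\]
In this case we write $t_r(n)$ and $t(n)$ for the numbers of $r$-toppleable and of toppleable permutations in $S_n$.

The \emph{excedance set} of $\sigma\in S_n$ is $\{i:\sigma_i>i\}$. Let $a_{n,k}$ be the number of permutations in $S_n$ with excedance set $[k]$; these numbers were studied by Ehrenborg and Steingr\'imsson~\cite{ES00}. The main theorem is \cite[Theorem~2.4]{AHT22}, extended to all $p$ in \cite{AB21}.

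\begin{thm}
\label{thm:main}
For $\pi\in S_n$, the properties of being toppleable, $q$-toppleable and $(q+1)$-toppleable are equivalent, and exactly $a_{n,p-1}$ permutations have them. In particular,
\[
t(n)=t_{\floor{n/2}+1}(n)=t_{\floor{n/2}+2}(n)=a_{n,\floor{(n-1)/2}}.
\]
\end{thm}

An orientation of a graph is \emph{acyclic} if it has no directed cycle. A \emph{sink} is a vertex with no outgoing edge, and a \emph{source} is one with no incoming edge. The companion result is \cite[Theorem~2.5]{AHT22}.

\begin{thm}
\label{thm:auso}
The toppleable permutations in $S_n$ are equinumerous with the acyclic orientations of $K_{p,q}$ whose only sink is a prescribed vertex. In particular, $t(n)$ counts such orientations of $K_{\ceil{n/2},\floor{n/2}+1}$.
\end{thm}

\section{Toppleable permutations and excedances}
\label{sec:exc}

We first compute the outcome of an arbitrary initial configuration.

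\begin{lem}[Greedy rule]
\label{lem:greedy}
Let $c_1,\dots,c_{n+1}$ be the chips of the final configuration, read from left to right.
\begin{enumerate}
\item For $k\le q$, $c_k$ is the smallest chip, other than $c_1,\dots,c_{k-1}$, that starts on a site $\le k+p-1$.
\item For $k>q$, $c_k$ is the largest chip, other than $c_{k+1},\dots,c_{n+1}$, that starts on a site $\ge k-q$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:determ}, we may choose the order of the topplings. For $k=1,\dots,q$ in turn, perform the \emph{$k$th sweep}: topple the sites
\[
k+p-1,\quad k+p-2,\quad\dots,\quad k
\]
in this order. We claim that just before this sweep, site $k-1$ is empty, site $k+p-1$ has two chips, and every other site in $\{0,\dots,n\}$ has one.

This is true for $k=1$. If it is true for $k$, then the sweep is legal, because each toppling hands its smaller chip to the next site on the list. The sweep therefore carries the smallest chip on the sites $k,\dots,k+p-1$ to site $k-1$, and leaves the other $p$ of these chips on the sites $k+1,\dots,k+p$, one on each. For $k<q$ this gives the claim for $k+1$. For $k=q$, the site $k+p=n+1$ was empty, so the process is over.

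Later sweeps do not touch site $k-1$, so the chip delivered there is $c_k$. Earlier sweeps topple only sites $\le k+p-2$, so when the $k$th sweep begins, the chips on sites $\le k+p-1$ are exactly those that started on such sites. Among them, $c_1,\dots,c_{k-1}$ lie on the sites $0,\dots,k-2$ and the rest lie on $k,\dots,k+p-1$. This proves (1).

Reflecting the sites by $i\mapsto n+1-i$ and the labels by $c\mapsto n+2-c$ preserves the toppling rule and interchanges $p$ and $q$. Statement (1) for the reflected configuration, with $n+2-k$ in place of $k$, is statement (2).
\end{proof}

\begin{eg}
Here are the three sweeps for a configuration with $p=q=3$.
\[
\begin{array}{l|ccccccc}
\text{site} & 0&1&2&3&4&5&6\\ \hline
\text{start} & \cdot&4&6&(2,5)&3&1&\cdot\\
\text{after sweep 1} & 2&\cdot&4&6&(3,5)&1&\cdot\\
\text{after sweep 2} & 2&3&\cdot&4&6&(1,5)&\cdot\\
\text{after sweep 3} & 2&3&1&\cdot&4&6&5
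\end{array}
\]
The rule predicts, for instance, $c_2=\min\{4,6,5,3\}=3$ and $c_6=\max\{2,5,3,1\}=5$.
\end{eg}

\begin{cor}
\label{cor:sorted}
The final configuration is sorted if and only if
\[
k-q\le s(k)\le k+p-1\qquad\text{for all }k\in[n+1].
\]
\end{cor}

\begin{proof}
Let $k\le q$, and suppose $c_j=j$ for all $j<k$. Then $k$ is the smallest remaining chip, so by Lemma~\ref{lem:greedy}(1), $c_k=k$ if and only if $s(k)\le k+p-1$. Hence the first $q$ chips are correct exactly when the upper bounds hold for $k\le q$. In the same way, by Lemma~\ref{lem:greedy}(2), the last $p$ chips are correct exactly when the lower bounds hold for $k>q$. The remaining bounds are automatic, since $1\le s(k)\le n$.
\end{proof}

Permutations subject to bounds of this kind were studied by Vesztergombi~\cite{Ves74}. The rotation in the last paragraph of the following proof is the block shift by which B\'enyi and Hajnal~\cite{BH17} relate them to excedances; see also \cite[Lemma~3.5]{AHT22}.

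\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau=\pi^{-1}$. In $\pi^{(r)}$, the extra chip satisfies its bounds in Corollary~\ref{cor:sorted}, because $r-q\le p\le r+p-1$. The entry $k$ of $\pi$ sits on site $\tau_k$, and has label $k$ if $k<r$ and label $k+1$ if $k\ge r$. So $\pi$ is $r$-toppleable if and only if
\begin{equation}
\label{eq:r}
\begin{aligned}
k-q&\le\tau_k\le k+p-1 &&\text{for } 1\le k<r,\\
k-q+1&\le\tau_k\le k+p &&\text{for } r\le k\le n.
\end{aligned}
\end{equation}
Compare this with the condition
\begin{equation}
\label{eq:all}
k-q+1\le\tau_k\le k+p-1\qquad\text{for all }k\in[n].
\end{equation}
Plainly \eqref{eq:all} implies \eqref{eq:r} for every $r$. Conversely, if $r\in\{q,q+1\}$, then \eqref{eq:r} implies \eqref{eq:all}, since $k-q+1\le1$ for $k<r$ and $k+p-1\ge n$ for $k\ge r$. Thus each of the three properties in the theorem is equivalent to \eqref{eq:all}.

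Finally, rotate $\tau$ to obtain
\[
\sigma=(\tau_{q+1},\dots,\tau_n,\tau_1,\dots,\tau_q).
\]
For $k>q$, the entry $\tau_k$ lands in position $k-q$, and \eqref{eq:all} says only that $\tau_k>k-q$. For $k\le q$, it lands in position $k+p-1$, and \eqref{eq:all} says only that $\tau_k\le k+p-1$. So \eqref{eq:all} holds exactly when $\sigma$ has excedance set $[p-1]$. As $\pi\mapsto\sigma$ is a bijection of $S_n$, the count is $a_{n,p-1}$.
\end{proof}

\begin{rem}
The structural results of \cite{AHT22} come out along the way. For $p=\ceil{n/2}$, condition \eqref{eq:all} is their Theorem~3.4. The conditions \eqref{eq:r} for $r$ and $r+1$ differ only at $k=r$. There both lower bounds are automatic if $r\le q$, and both upper bounds are automatic if $r\ge q$. So $(r+1)$-toppleability implies $r$-toppleability for $r\le q$, and the converse holds for $r\ge q$. This gives their Theorem~3.1.
\end{rem}

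\section{AUSOs of complete bipartite graphs and excedances}
\label{sec:auso}

For completeness we deduce Theorem~\ref{thm:auso}. The bijection is that of \cite[Section~5]{AHT22}. We present it through Callan's permutations (see \cite{BH17,AB21}) and Foata's fundamental transformation (see \cite[Section~1.3]{Sta12}).

\begin{proof}[Proof of Theorem~\ref{thm:auso}]
Inverting $\tau$ interchanges $p$ and $q$ in \eqref{eq:all}, so the number of toppleable permutations is symmetric in $p$ and $q$. We may therefore take the two parts of the graph to be $A=\{0,\dots,p-1\}$ and $B=\{p,\dots,n\}$, and the prescribed sink to be $0$.

Consider words in which each of $0,\dots,n$ occurs once. A \emph{run} is a maximal block of consecutive letters from the same part. Call a word \emph{good} if its $A$-runs increase and its $B$-runs decrease. Equivalently, a letter other than the last is followed by a larger letter exactly when it lies in $A$.

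A good word gives an acyclic orientation, with each edge directed from the earlier letter to the later one. The sources form the first run, so the runs, and hence the word, are recovered by repeatedly removing all sources. Conversely, repeatedly removing all sources from any acyclic orientation splits the vertices into layers, with all edges directed towards later layers. Each layer lies in one part, since sources are never adjacent. Consecutive layers lie in different parts, since each vertex outside the first layer receives an edge from the preceding layer. Ordering each layer appropriately gives a good word inducing the orientation.

Thus good words are in bijection with acyclic orientations, and the sinks form the last run. In a good word, a letter followed by $0$ lies in $B$. So $0$ is the only sink exactly when the word ends in $0$.

Now write $\sigma\in S_n$ in cycle notation, each cycle starting with its least element and the cycles in decreasing order of these elements. Erase the parentheses and append $0$. This is a bijection from $S_n$ to the words ending in $0$, inverted by cutting before each left-to-right minimum. If $v\in[n]$ is not last in its cycle, it is followed by $\sigma_v$. If it is last, then $\sigma_v\le v$ is the least element of its cycle, and the next letter is smaller still. In both cases $v$ is followed by a larger letter exactly when $\sigma_v>v$. Hence the word is good if and only if $\sigma$ has excedance set $[p-1]$, and Theorem~\ref{thm:main} finishes the proof.
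\end{proof}

\begin{eg}
Let $p=q=3$ and $\pi=24135$. Then $\tau=31425$ satisfies \eqref{eq:all}, so $\pi$ is toppleable. Rotating gives $\sigma=25314=(3)(1254)$, with excedance set $\{1,2\}$. The corresponding good word has runs $3\mid12\mid54\mid0$, and it induces an acyclic orientation of $K_{3,3}$ whose only sink is $0$.
\end{eg}

\end{document}
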